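\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\Sing}{\mathit{SS}}
\newcommand{\msh}{\mu\mathrm{sh}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\fib}{\mathrm{fib}}

\begin{document}

\title{Microlocal stalks and the $J$-homomorphism: a direct proof}
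\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Xin Jin. The first describes a quantization of the Hamiltonian $\coprod_n BO(n)$-action on $\varinjlim_N T^*\bR^N$ by $J$-equivariant local systems. The second says that the microlocal stalks of a sheaf of spectra form such a local system on the space of stabilized stratified Morse functions. The original proofs build the equivariant structure in an $(\infty,2)$-category of correspondences. We use instead that the actions are free, so that one isomorphism of local systems determines the whole structure. In both theorems this isomorphism comes from an inclusion of subsets, and it is invertible because a half-open interval has no Borel--Moore homology.
\end{abstract}

\maketitle

\section{Introduction}

The microlocal stalk of a constructible sheaf is computed with the help of a Morse function, and another choice of function shifts the answer \cite{GM}, \cite[Proposition 7.5.3]{KS}. For sheaves of spectra, Jin \cite{Jin} proved that the full dependence on this choice is described by the $J$-homomorphism. This is the local step in the computation \cite{Jin2} of the obstruction to brane structures predicted in \cite{JT}.

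The purpose of this paper is to reprove the two main theorems of \cite{Jin} without categories of correspondences and without contact transformations. We first recall the objects that appear in them.

\subsection{The $J$-homomorphism and equivariance}
Let $G_N=\coprod_n\Gr(n,\bR^N)$, with tautological bundle $VG_N$, and let $G=\varinjlim G_N=\coprod_nBO(n)$. Direct sum makes $G$ a commutative monoid in the $\infty$-category of spaces. For a vector space $A$, write $\bS^A$ for the suspension spectrum of its one-point compactification. The $J$-homomorphism is the symmetric monoidal functor
\[
J:G\longrightarrow \mathrm{Pic}(\bS)\subset\Sp,\qquad A\longmapsto \bS^A .
\]

For a space $T$, put $\Loc(T)=\Fun(T,\Sp)$. Then $J$ is a commutative algebra in $\Loc(G)$ under convolution. If $G$ acts on $T$, a $J$-module $L$ in $\Loc(T)$ has structure maps
\[
\bS^A\otimes L(t)\longrightarrow L(A\cdot t).
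\]
As in \cite[Definition 4.14]{Jin}, we call $L$ \emph{$J$-equivariant} if they are all isomorphisms, and write $\Loc(T)^J$ for the full subcategory of such modules. A \emph{$G$-torsor} is a free $G$-space on one generator. Any homotopy equivalence $T\to G$ makes $T$ a $G$-torsor.

\subsection{The Hamiltonian action}
For $A\in G_N$ let $\bq^A$ be the orthogonal projection of $\bq$ to $A$, and set
\[
\varphi_A(\bq)=|\bq^A|^2-\tfrac12|\bq|^2=\tfrac12|\bq^A|^2-\tfrac12|\bq^{A^\perp}|^2 .
\]
The time-one flow of the Hamiltonian $|\bp^A|^2$ carries the graph of $d\varphi_0$ to that of $d\varphi_A$. For $M\geq N$, consider the domains
\[
Q^0_M=\{s<\varphi_0(\bq)\}\subset\bR^M\times\bR,\qquad
\widehat Q_{N,M}=\{s<\varphi_A(\bq)\}\subset G_N\times\bR^M\times\bR .
\]
On these domains the flow is represented by the map
\[
\psi_{N,M}:VG_N\times Q^0_M\to\widehat Q_{N,M},\qquad (A,\bp;\bq,s)\mapsto(A,\bq+2\bp,s+|\bp|^2),\quad \bp\in A .
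\]
Let $Q^0$ and $\widehat Q$ be the unions over $N$ and $M$. The projection $\widehat Q\to G$ is a homotopy equivalence, so $\widehat Q$ is a $G$-torsor.

\subsection{Microlocal stalks}\label{sub: stalks}
Let $\fS$ be a Whitney stratification of a manifold $X$, and let $\Lambda_\fS$ be the union of the conormal bundles of the strata. Fix a smooth point $(x,\xi)$ of $\Lambda_\fS$, and let $S$ be the stratum containing $x$. A \emph{local stratified Morse function} is a smooth germ $f$ at $x$ with $f(x)=0$ and $df_x=\xi$ such that $x$ is a nondegenerate critical point of $f|_S$. The microlocal stalk of a sheaf of spectra $F$ is
\[
\mu_f(F)=(\Gamma_{\{f\geq0\}}F)_x .
\]
(Using a cone in place of this fiber suspends everything once.)

We stabilize $X$ to $X_N=X\times\bR^N$, with the product stratification, and $F$ to $F_N=\pr^!F$. Let $T_N$ be the space of local stratified Morse functions on $X_N$ at $((x,0),(\xi,0))$, topologized by their $2$-jets. Let $T$ be the colimit along the maps $f\mapsto f-\frac12v_{N+1}^2$. Taking the positive eigenspace of the Hessian along $S\times\bR^N$ gives a homotopy equivalence $T\to G$, so $T$ is a $G$-torsor.

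\subsection{Statement of the main results}

\begin{thm}[{\cite[Theorem 1.3]{Jin}}]\label{thm: A}
The correspondences
\[
\widehat Q_{N,M}\xleftarrow{\ \psi_{N,M}\ }VG_N\times Q^0_M\xrightarrow{\ \pr\ }Q^0_M
\]
induce a canonical equivalence
\[
\psi_*\pr^!=\varprojlim_{N,M}(\psi_{N,M})_*\pr^!:\ \Loc(Q^0)\xrightarrow{\ \sim\ }\Loc(\widehat Q)^J .
\]
\end{thm}

\begin{thm}[{\cite[Theorem 1.4]{Jin}}]\label{thm: B}
Let $F$ be a sheaf of spectra on $X$ that is locally constant on the strata of $\fS$.
\begin{itemize}
\item[(a)] The spectra $\mu_f(F_N)$, for $f\in T_N$, are the values of a local system $\mu(F)$ on $T$. It has a canonical $J$-equivariant structure, natural in $F$.
\item[(b)] This construction induces an equivalence from the microlocal sheaf category of a small contractible conic neighborhood of $(x,\xi)$ in $\Lambda_\fS$ to $\Loc(T)^J$.
\end{itemize}
\end{thm}

We prove (a) for an arbitrary smooth conic Lagrangian in place of $\Lambda_\fS$.

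\subsection{Strategy of the proofs}
On a torsor, a $J$-equivariant structure on $L$ is the same thing as an isomorphism of local systems $J\otimes R\simeq L$ for some spectrum $R$ (Lemma \ref{lemma: torsor}). So no higher coherences have to be constructed, and each theorem asks for one isomorphism. For Theorem \ref{thm: A} it is restriction from a vector space $A$ to an open ball, namely the fiber of $\psi$. For Theorem \ref{thm: B} it is induced by the inclusion
\[
\{f\geq0\}\times A\ \subset\ \{f+\varphi_A\geq0\}.
\]
In both cases the complement is swept out by half-open intervals and contributes nothing. The remaining work is to show that microlocal stalks form a local system, which we do by comparing functions $f\leq g$. Remarks \ref{rem: A} and \ref{rem: B} check that the resulting structure maps are the geometric ones at every point of the torsor.

\subsection{Related results}
The proofs in \cite{Jin}, which are the only earlier ones we know, construct algebras and modules in the $(\infty,2)$-category of correspondences of \cite{GR}. They then identify the pushforward of the dualizing sheaf of $\varinjlim VG_N$ with $J$ as an $E_\infty$-algebra, and pass to Morse theory through a class of contact transformations. We neither use nor reprove these intermediate results, which are needed again in \cite{Jin2}.

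Two of our ingredients are due to Jin, and we include their proofs. They are the computation of the fibers of $\psi$ \cite[Lemmas 4.5 and 4.7]{Jin} and the equivalence in Lemma \ref{lemma: torsor} \cite[Lemma 4.15]{Jin}. The latter is applied there after the equivariant structure has been built, whereas here it produces that structure.

The sheaf-theoretic Thom construction of Lemma \ref{lemma: Thom} is standard; see \cite[\S7]{Vol}. Over ordinary rings, Guillermou \cite[Theorem 7.6]{Gui} showed that microlocal stalks are locally constant in the choice of function, and a relative version appears in \cite[\S7]{FK}. The open sets in the proof of Proposition \ref{prop: monotone} are radial versions of the lenses of \cite{JT}. Stabilizing by a family of quadratic forms is a classical device in the theory of generating functions; see \cite{CS} for its relation to Jin's work.

Besides the six operations, we quote three standard facts of microlocal sheaf theory. They are stated in \S\ref{sub: inputs}, and none of them involves the $J$-homomorphism or a family of microlocal stalks.

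\section{Background and results on sheaves of spectra}

\subsection{Conventions}\label{sub: conventions}
Sheaves take values in $\Sp$ and live on locally closed subsets of manifolds. Isomorphisms of such sheaves are detected on stalks \cite[7.2.1.12, 7.2.3.6]{HTT}. We use the six operations and base change from \cite{Vol}. We write $c$ for any map to a point, and $\omega=c^!\bS$. The functor $\Gamma_c(U;-)$ preserves colimits, and it is the colimit of the functors $\Gamma_K$ over compact $K\subset U$. By Verdier duality \cite[\S5.5.5]{HA}, a sheaf $L$ is determined by the cosheaf $U\mapsto\Gamma_c(U;L)$.

For a manifold $B$ we follow \cite{Jin} and identify $\Loc(B)$ with the category of locally constant sheaves by the rule $\Gamma_c(U;L)=\varinjlim_UL$. Thus the values of $L$ are its costalks, $c^!R$ is the constant functor, and $!$-pullback is precomposition. The symbol $\otimes$ denotes the pointwise tensor product of functors.

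For an increasing union $B=\bigcup_NB_N$ we have $\Loc(B)=\varprojlim\Loc(B_N)$. The indexing category is free on the arrows $N\to N+1$. So to define an object or a morphism of $\Loc(B)$, it suffices to define it for each $N$ and to identify it with the restriction of the next one.

\begin{lemma}\label{lemma: basis}
Let $\mathcal U$ be a basis of contractible open sets of a manifold $B$. Let $L$ be a sheaf such that $\Gamma_c(U';L)\to\Gamma_c(U;L)$ is an isomorphism for all $U'\subset U$ in $\mathcal U$. Then $L$ is a local system.
\end{lemma}

\begin{proof}
Fix $U\in\mathcal U$, and let $C$ be the cofiber of the unit $L|_U\to c^!\Gamma_c(U;L)$. Then $\Gamma_c(U';C)=0$ for all $U'\subset U$ in $\mathcal U$. For any spectrum $P$, the sheaf $V\mapsto\Hom(\Gamma_c(V;C),P)$ therefore has zero stalks, and so it vanishes. Hence $\Gamma_c(V;C)=0$ for all open $V$, and $C=0$.
\end{proof}

\subsection{Borel--Moore homology}
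For a map $p:Z\to X$ and a sheaf $F$ on $X$, put
\[
\BM(Z;F)=\Gamma(Z;p^!F)=\Hom(p_!\bS_Z,F).
\]
This is covariant for proper maps over $X$. For a closed subset $Z\subset Z'$, the cofiber of $\BM(Z;F)\to\BM(Z';F)$ is $\BM(Z'\setminus Z;F)$. Call a space $Z$ \emph{negligible} if $\Gamma_c(Z;\bS)=0$.

\begin{lemma}\label{lemma: BM}
\begin{itemize}
\item[(a)] If the fibers of $p:Z\to X$ are negligible, then $\BM(Z;F)=0$ and $Z$ is negligible.
\item[(b)] The product of any space with a half-open interval is negligible.
\item[(c)] A proper surjection $g:Z\to Z'$ over $X$ whose fibers are compact convex sets induces isomorphisms on $\BM(-;F)$ and on $\Gamma_c(-;\bS)$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), base change gives $p_!\bS_Z=0$. A nonempty compact convex set has cohomology $\bS$. Hence $\Gamma_c([0,1);\bS)$, the fiber of $\Gamma([0,1];\bS)\to\Gamma(\{1\};\bS)$, vanishes, and (b) follows from (a). In (c), the map $\bS_{Z'}\to g_!\bS_Z$ is an isomorphism on stalks for the same reason.
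\end{proof}

In particular, a punctured closed ball, the complement of an open ball, and a shell $\{a\leq|v|<b\}$ with $a>0$ are negligible.

\subsection{The Thom construction}

\begin{lemma}\label{lemma: Thom}
Let $\pi:E\to B$ be a Euclidean vector bundle over a manifold. Let $J_E$ be the local system $b\mapsto\bS^{E_b}$, and let $L\in\Loc(B)$.
\begin{itemize}
\item[(a)] There is an isomorphism $\pi_*\pi^!L\simeq J_E\otimes L$, natural in $L$ and compatible with base change.
\item[(b)] Let $D\subset E$ be an open set meeting each fiber in a nonempty open ball, with projection $\psi:D\to B$. Then restriction $\pi_*\pi^!L\to\psi_*\psi^!L$ is an isomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\bar\pi:S^E\to B$ be the fiberwise one-point compactification. The section at infinity and its complement give a cofiber sequence
\[
L\longrightarrow\bar\pi_*\bar\pi^!L\longrightarrow\pi_*\pi^!L .
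\]
Since $\bar\pi$ is a proper fiber bundle, $\bar\pi_*=\bar\pi_!$ preserves local systems. It is left adjoint to $\bar\pi^!$, so on local systems it is left Kan extension. The middle term is therefore $b\mapsto\Sigma^\infty_+S^{E_b}\otimes L(b)$, and the first map is induced by the point at infinity. Its cofiber is $J_E\otimes L$. Each step commutes with base change.

(b) The map is obtained by applying $\mathcal{H}om(-,L)$ to $\psi_!\bS_D\to\pi_!\bS_E$. The latter is an isomorphism on stalks, because each $E_b\setminus D_b$ is negligible.
\end{proof}

\subsection{Equivariant local systems on a torsor}
We identify a $G$-torsor with $G$, so that its generator is $0$. The component of $0$ in $G$ is a point, so the generator involves no choice.

\begin{lemma}\label{lemma: torsor}
The free module functor $R\mapsto J\otimes R$ is an equivalence $\Sp\to\Loc(G)^J$, with inverse $L\mapsto L(0)$.

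Consequently, given a functor $\Psi:\cC\to\Loc(G)$, the space of lifts of $\Psi$ to $\Loc(G)^J$ is the space of pairs consisting of a functor $m:\cC\to\Sp$ and a natural isomorphism $\theta:J\otimes m\simeq\Psi$. The lift is an equivalence if and only if $m$ is.
\end{lemma}

\begin{proof}
Evaluation at $0$, as a functor on $\Loc(G)$, has as left adjoint $R\mapsto 0_!R$. The convolution of $J$ with $0_!R$ is $J\otimes R$. So $R\mapsto J\otimes R$ is left adjoint to evaluation at $0$ on $J$-modules, and it lands in $\Loc(G)^J$ because $J$ is symmetric monoidal.

The unit $R\to\bS^0\otimes R$ is an isomorphism. The counit at $L$, evaluated at $A$, is the structure map $\bS^A\otimes L(0)\to L(A)$, which is an isomorphism when $L$ is equivariant. This proves the first assertion. It identifies the forgetful functor $\Loc(G)^J\to\Loc(G)$ with $J\otimes-:\Sp\to\Loc(G)$, and the rest follows.
\end{proof}

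\section{Quantizing the Hamiltonian action}

\begin{proof}[Proof of Theorem \ref{thm: A}]
The pairs with $M=N$ are cofinal, so we use only these and keep one index. Let $\pi:E_N\to\widehat Q_N$ be the pullback of $VG_N$. On $VG_N\times Q^0_N$, replace the coordinates $(\bq,s)$ by those of the image under $\psi_N$. The inequality defining $Q^0_N$ becomes $s-|\bp|^2<-\frac12|\bq-2\bp|^2$, that is,
\begin{equation}\label{eq: ball}
|\bp-\bq^A|^2<\varphi_A(\bq)-s .
\end{equation}
The right side is positive exactly on $\widehat Q_N$. So $\psi_N$ is the projection of an open set $D_N\subset E_N$ that meets each fiber in a nonempty open ball. Moreover, $E_N$ and $D_N$ are the restrictions of $E_{N+1}$ and $D_{N+1}$ to $\widehat Q_N$.

Each $Q^0_N$ is contractible, so $R\mapsto c^!R$ identifies $\Sp$ with $\Loc(Q^0)$. Lemma \ref{lemma: Thom} gives isomorphisms
\[
\theta_N:\ J_{E_N}\otimes c^!R\ \simeq\ \pi_*c^!R\ \xrightarrow{\ \sim\ }\ (\psi_N)_*c^!R=(\psi_N)_*\pr^!(c^!R).
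\]
They are natural in $R$, and by base change $\theta_{N+1}$ restricts to $\theta_N$. The local system $J_{E_N}$ is the pullback of $J$ along $\widehat Q_N\to G$. Thus, on the torsor $\widehat Q\simeq G$, we have a natural isomorphism
\[
\theta:J\otimes R\simeq\psi_*\pr^!(c^!R).
\]
By Lemma \ref{lemma: torsor}, $\theta$ determines a lift of $\psi_*\pr^!$ to $\Loc(\widehat Q)^J$, and this lift is an equivalence.
\end{proof}

\begin{remark}\label{rem: A}
The structure maps of $L=\psi_*\pr^!(c^!R)$ are those obtained by composing correspondences. Indeed, for $A\perp A'$, the flow for $A\oplus A'$ is the flow for $A'$ followed by the flow for $A$. In terms of \eqref{eq: ball}, this factors the projection of the ball $D\subset A\oplus A'$ through its image $D_1\subset A$, which is again a ball, and $D\to D_1$ is a pullback of $\psi$. Pushing forward in these two stages, over the space of orthogonal pairs, gives an isomorphism $\bS^A\otimes L(A')\simeq L(A\oplus A')$. Restriction from $A\oplus A'$ to $D$ factors through $D_1\times A'$. So $\theta$ turns this isomorphism into $\bS^A\otimes\bS^{A'}\otimes R\simeq\bS^{A\oplus A'}\otimes R$, the structure map of the free module.
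\end{remark}

\section{Application to stratified Morse theory}

Let $\Lambda\subset T^*X$ be a conic Lagrangian submanifold through $(x,\xi)$. Let $\Shv_{\Lambda,\xi}$ be the category of sheaves $F$ with $\Sing(F)\subset\Lambda$ in some neighborhood of $(x,\xi)$. Recall that, by the definition of singular support, $(\Gamma_{\{u\geq0\}}F)_y=0$ whenever $u(y)=0$ and $du_y\notin\Sing(F)$.

In the setting of Theorem \ref{thm: B} we take $\Lambda=T^*_SX$. Near the smooth point $(x,\xi)$ it coincides with $\Lambda_\fS$, in which it is a submanifold of full dimension. A sheaf that is locally constant on the strata has singular support in $\Lambda_\fS$ \cite[\S4]{GPS}, \cite[\S2]{JT}, so it lies in $\Shv_{\Lambda,\xi}$.

\subsection{Facts from microlocal sheaf theory}\label{sub: inputs}
We quote the following results. They are due to Kashiwara and Schapira, and the second references in each item treat coefficients in spectra.

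\begin{itemize}
\item[(M1)] \emph{Non-characteristic deformation} (\cite[Proposition 2.7.2]{KS}; \cite[Theorem 4.1]{RS}). Let $(U_t)_{t\in\bR}$ be open sets in a manifold $O$ with $U_t=\bigcup_{s<t}U_s$ and with every $U_t\setminus U_s$ relatively compact. Suppose that $(\Gamma_{O\setminus U_t}F)_y=0$ whenever $s\leq t$ and $y\in\bigcap_{s'>s}\overline{U_{s'}\setminus U_s}$. Then $\Gamma(\bigcup_sU_s;F)\to\Gamma(U_t;F)$ is an isomorphism for all $t$.

\item[(M2)] \emph{Pullback} (\cite[Proposition 5.4.5]{KS}; \cite[\S2]{JT}). The singular support of $F_N$ is the product of $\Sing(F)$ with the zero section of $T^*\bR^N$.

\item[(M3)] \emph{The local model} (\cite[Theorem 6.1.2, Proposition 6.6.1]{KS}; \cite{JT}, \cite[\S6]{NS}). Let $\msh_\Lambda$ be the sheaf of microlocal sheaf categories on $\Lambda$. Its stalk $\msh_{\Lambda,\xi}$ is the quotient of $\Shv_{\Lambda,\xi}$ by the sheaves with $(x,\xi)\notin\Sing(F)$. If $\Lambda=T^*_SX$ for a submanifold $i:S\hookrightarrow X$, then $\msh_\Lambda$ is locally constant, and $R\mapsto i_*c^!R$ is an equivalence $\Sp\to\msh_{\Lambda,\xi}$.
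\end{itemize}

The last fact is also taken as known in \cite[\S5]{Jin}. We need it only for Theorem \ref{thm: B}(b). We use (M1) in the following form.

\begin{lemma}\label{lemma: deform}
Let $u_0\geq u_1$ be smooth functions on $O$ that agree outside a compact set, and put $u_t=(1-t)u_0+tu_1$. Suppose that $d(u_t)_y\notin\Sing(F)$ whenever $0\leq t<1$ and $u_t(y)=0$. Then $\Gamma(\{u_1<0\};F)\to\Gamma(\{u_0<0\};F)$ is an isomorphism.
\end{lemma}

\begin{proof}
Apply (M1) to the sets $U_t=\{u_t<0\}$ for $t\in[0,1)$, reparametrized by $[0,\infty)$ and extended constantly to negative times. Their union is $\{u_1<0\}$. A point $y\in\bigcap_{s'>s}\overline{U_{s'}\setminus U_s}$ has $u_s(y)=0$. So for $t\geq s$, either $y\in U_t$ or $u_t(y)=0$. In both cases $(\Gamma_{\{u_t\geq0\}}F)_y=0$.
\end{proof}

\subsection{Test functions}
A \emph{test function} is a smooth germ $f$ at $x$ with $f(x)=0$ and $df_x=\xi$ such that the graph of $df$ is transverse to $\Lambda$ at $(x,\xi)$. Replace $X$ by a chart, with coordinates $y$ centered at $x$. Let $W\subset T_xX$ be the projection of the tangent space of $\Lambda$. This tangent space has the form
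\[
\{(w,\eta):w\in W,\ \eta|_W=d\beta_w\}
\]
for a quadratic form $\beta$ on $W$. So a germ $\xi\cdot y+h(y)+O(|y|^3)$, with $h$ quadratic, is a test function exactly when $h|_W-\beta$ is nondegenerate. If $\Lambda=T^*_SX$, then $W=T_xS$ and $h|_W-\beta$ is the quadratic term of $f|_S$. In that case the test functions are the local stratified Morse functions.

The same applies on $X_N$ to the product $\Lambda_N$ of $\Lambda$ with the zero section, with $W\oplus\bR^N$ in place of $W$. We keep the names $x$ and $\xi$ for the base point and covector, and $T_N$ for the space of test functions. By (M2), $F\in\Shv_{\Lambda,\xi}$ implies $F_N\in\Shv_{\Lambda_N,\xi}$.

Let $H_N$ be the open set of quadratic forms $h$ for which $f_h=\xi\cdot y+h$ is a test function on $X_N$. The $2$-jet map $T_N\to H_N$ is a homotopy equivalence, with inverse $h\mapsto f_h$. We therefore identify $T$ with $H=\varinjlim H_N$. Let $H^-\subset H_0$ be the component on which $h|_W-\beta$ is negative definite; it is convex and nonempty. Adding $\varphi_A$ in new variables defines closed embeddings
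\[
a:G_N\times H_M\longrightarrow H_{M+N},\qquad (A,h)\longmapsto h+\varphi_A .
\]
For $N=1$ and $A=0$ this is the stabilization map. For $M=0$ these embeddings restrict to a map $o:G\times H^-\to H$.

\begin{lemma}\label{lemma: orbit}
Taking positive eigenspaces defines a homotopy equivalence $e:H\to G$, and $e\circ o$ is homotopic to the projection $G\times H^-\to G$.
\end{lemma}

\begin{proof}
Send $h\in H_N$ to the sum of the positive eigenspaces of $h|_{W\oplus\bR^N}-\beta$. This map to $\coprod_n\Gr(n,W\oplus\bR^N)$ has a continuous section and convex fibers, so it is a homotopy equivalence. It commutes with stabilization, and it sends $o(A,h)$ to $0\oplus A$. In the colimit, $A\mapsto0\oplus A$ is a homotopy equivalence $G\to\coprod_n\Gr(n,W\oplus\bR^\infty)$, by which we identify the target with $G$.
\end{proof}

\subsection{Increasing a test function}
If $f\leq g$ near $x$, then $\{f\geq0\}\subset\{g\geq0\}$, which gives a map $\mu_f(F)\to\mu_g(F)$.

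\begin{prop}\label{prop: monotone}
Let $F\in\Shv_{\Lambda,\xi}$. Let $f_0\leq f_1$ be germs such that $f_t=(1-t)f_0+tf_1$ is a test function for all $t\in[0,1]$. Then $\mu_{f_0}(F)\to\mu_{f_1}(F)$ is an isomorphism.
\end{prop}

\begin{proof}
\emph{Step 1.} There are $r,\delta>0$ such that
\begin{equation}\label{eq: isolated}
d(f_t+s|y|^2)_y\notin\Sing(F)\qquad\text{for }t\in[0,1],\ |s|\leq2\delta,\ 0<|y|<r .
\end{equation}
To see this, write $\Lambda$ near $(x,\xi)$ as the zero set of a submersion $\Phi$. The map $y\mapsto\Phi(d(f_t+s|y|^2)_y)$ vanishes at $0$. By transversality its derivative there is invertible for $s=0$, hence for all small $s$. By compactness, its zero at $0$ is isolated uniformly in $t$ and small $s$.

\emph{Step 2.} Fix $f=f_t$. We show that $\mu_f(F)\to\mu_{f+\delta|y|^2}(F)$ is an isomorphism.

Call a smooth function $\rho$ on $[0,r^2)$ \emph{admissible} if it has compact support and $|\rho'|\leq2\delta$. For such $\rho$, put
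\[
U_\rho=\{|y|<r:\ f(y)<\rho(|y|^2)\},\qquad F(\rho)=\Gamma(U_\rho;F).
\]
By \eqref{eq: isolated}, the differential of $f-\rho(|y|^2)$ avoids $\Sing(F)$ away from the origin. This function vanishes at the origin only if $\rho(0)=0$. Admissible functions form a convex set, so Lemma \ref{lemma: deform} gives the following.
\begin{itemize}
\item[$(*)$] Let $\rho\leq\sigma$ be admissible. If $\rho(0)>0$, or if $\rho(0)<0$ and $\sigma(0)\leq0$, then $F(\sigma)\to F(\rho)$ is an isomorphism.
\end{itemize}

Choose admissible $\rho\leq0$ and $\chi\geq0$ with $|\rho'|,|\chi'|\leq\delta$, such that $\rho(u)=-\delta u$ near $0$, $\chi$ is nonincreasing, and $\chi(0)>0$. Put $\chi_k(u)=\chi(ku)/k$ for $k\geq1$. Let $\tau$ be either $0$ or $\rho$. The sets $U_{\tau+\chi_k}\setminus U_\tau$ form a decreasing basis of neighborhoods of the origin in the complement of $U_\tau$. Hence
\[
\mu_{f-\tau(|y|^2)}(F)=\varinjlim_k\ \fib\big(F(\tau+\chi_k)\to F(\tau)\big)\simeq\fib\big(F(\chi)\to F(\tau)\big),
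\]
where the last step is $(*)$ for $\tau+\chi_k\leq\chi$. The map in question is therefore induced on these fibers by $F(0)\to F(\rho)$. This is an isomorphism because, by $(*)$, both sides restrict isomorphically to $F(\rho-\chi)$.

\emph{Step 3.} The difference $f_1-f_0$ is $O(|y|^2)$. Subdividing $[0,1]$, with $\delta$ unchanged, we may assume that $f_1-f_0\leq\delta|y|^2$ near the origin. Then
\[
f_0\ \leq\ f_1\ \leq\ f_0+\delta|y|^2\ \leq\ f_1+\delta|y|^2 .
\]
This gives three composable maps of microlocal stalks. By Step 2, the composite of the first two and the composite of the last two are isomorphisms. Hence all three are.
\end{proof}

\subsection{The local system of microlocal stalks}
Fix $F\in\Shv_{\Lambda,\xi}$; everything below is natural in $F$. Let $B$ be a manifold and $j:Z\hookrightarrow B\times X_N$ a closed subset, with projection $p:Z\to X$. Define a sheaf on $B$ by
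\[
\cM(B,Z)=(j_*p^!F)|_{B\times\{x\}} .
\]
For example, $\cM(\pt,\{f\geq0\})=\mu_f(F_N)$.

An \emph{inclusion} $(B,Z)\to(B',Z')$ is a closed embedding $\iota:B\to B'$ that carries $Z\subset B\times X_N$ into $Z'\subset B'\times X_{N'}$, where $N\leq N'$. It induces a map $\iota_*\cM(B,Z)\to\cM(B',Z')$, or equivalently
\[
\cM(B,Z)\longrightarrow\iota^!\cM(B',Z').
\]
These maps are compatible with composition: after pushing forward to the largest ambient space, they are restrictions of the maps $\Gamma_Z\to\Gamma_{Z'}$ that enlarge the support.

As one checks on stalks, $\cM(B,Z)$ is the colimit, over the open neighborhoods $O$ of $x$ in $X_N$, of the pushforwards of $(j_*p^!F)|_{B\times O}$ to $B$. For open $U\subset B$ it follows that
\begin{equation}\label{eq: cosheaf}
\Gamma_c(U;\cM(B,Z))=\varinjlim_{K\subset U\text{ compact}}\ \varinjlim_{O}\ \BM\big(Z\cap(K\times O);F_N\big).
\end{equation}
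We apply this to the tautological family
\[
Z_N=\{(h,z)\in H_N\times X_N:\ f_h(z)\geq0\},\qquad \mu^N(F)=\cM(H_N,Z_N).
\]

\begin{prop}\label{prop: local system}
The sheaf $\mu^N(F)$ is a local system. For $h\in H_N$, the inclusion $(\{h\},\{f_h\geq0\})\to(H_N,Z_N)$ identifies its value at $h$ with $\mu_{f_h}(F_N)$. More generally, this value is canonically $\mu_g(F_N)$ for every test function $g$ with the same $2$-jet as $f_h$.
\end{prop}

\begin{proof}
Write $h\leq h'$ if $h'-h$ is positive semidefinite, and $h<h'$ if it is positive definite. The nonempty order intervals $U=\{h:h_-<h<h_+\}$ contained in $H_N$ form a basis of convex open sets. Fix one. The closed order intervals $K=\{h:k_-\leq h\leq k_+\}$ with $k_-\leq k_+$ in $U$ are cofinal among its compact subsets.

For such $K$, the projection $Z_N\cap(K\times O)\to O$ is proper, with image $O\cap\{f_{k_+}\geq0\}$. Its fibers are convex, because $f_h(z)$ is affine in $h$. So \eqref{eq: cosheaf} and Lemma \ref{lemma: BM}(c) give
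\begin{equation}\label{eq: intervals}
\Gamma_c(U;\mu^N(F))=\varinjlim_{k\in U}\mu_{f_k}(F_N),
\end{equation}
a colimit over the directed set $(U,\leq)$. Since $U$ is convex, all transition maps are isomorphisms by Proposition \ref{prop: monotone}. Thus $\mu_{f_h}(F_N)\to\Gamma_c(U;\mu^N(F))$ is an isomorphism for every $h\in U$. It follows that $\Gamma_c(U';\mu^N(F))\to\Gamma_c(U;\mu^N(F))$ is an isomorphism for order intervals $U'\subset U$. Lemma \ref{lemma: basis} now gives the first two assertions.

If $g$ has the $2$-jet of $f_h$ and $h<k$, then $g\leq f_k$ near $x$. So the $f_k$ are cofinal among all test functions with $2$-jet in $U$, and \eqref{eq: intervals} is also the colimit of $\mu_g(F_N)$ over all of these. Again the transition maps are isomorphisms by Proposition \ref{prop: monotone}.
\end{proof}

The order on $2$-jets is intrinsic, so the last paragraph also shows that $\mu^N(F)$ does not depend on the coordinates.

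\subsection{Adding a quadratic form}

\begin{lemma}\label{lemma: quadratic}
Let $f$ be a continuous germ on $X_M$ with $f(x)=0$, and let $A\in G_N$. Then the inclusion of $Z=\{f\geq0\}\times A$ in $Z'=\{f+\varphi_A\geq0\}$ induces an isomorphism $\cM(\pt,Z)\to\cM(\pt,Z')$.
\end{lemma}

\begin{proof}
Write $v=(v_+,v_-)\in A\oplus A^\perp$, so that $Z'=\{|v_-|^2\leq2f+|v_+|^2\}$. The point $(x,0)$ has a basis of neighborhoods
\[
P=O\times\{|v_+|<r\}\times\{|v_-|<2r\},\qquad\text{with }|f|<r^2/2\text{ on }O .
\]
On $Z'$ the bound on $v_-$ follows from the other two conditions. It suffices to show that $\BM((Z'\setminus Z)\cap P;F_M)=0$. By Lemma \ref{lemma: BM}(a), this holds if the fiber of $(Z'\setminus Z)\cap P$ over each $z\in O$ is negligible.

If $f(z)\geq0$, the fiber is
\[
\{|v_+|<r,\ \ 0<|v_-|^2\leq2f(z)+|v_+|^2\}.
\]
The fibers of its projection to $v_+$ are empty or punctured closed balls, so it is negligible. If $f(z)<0$, the fiber is
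\[
\{|v_+|<r,\ \ |v_-|^2\leq2f(z)+|v_+|^2\}.
\]
It projects properly, with closed balls as fibers, onto the shell $\{-2f(z)\leq|v_+|^2<r^2\}$. So it is negligible by Lemma \ref{lemma: BM}(b) and (c).
\end{proof}

Now let $A$ and $h$ vary. Regard $VG_N\times Z_M$ as a closed subset of $(G_N\times H_M)\times X_{M+N}$. Since $\varphi_A\geq0$ on $A$, the embedding $a$ is an inclusion
\begin{equation}\label{eq: inclusion}
(G_N\times H_M,\ VG_N\times Z_M)\longrightarrow(H_{M+N},\ Z_{M+N}).
\end{equation}

\begin{prop}\label{prop: kappa}
The inclusion \eqref{eq: inclusion} induces an isomorphism
\[
\kappa:\ J\boxtimes\mu^M(F)\xrightarrow{\ \sim\ }a^!\mu^{M+N}(F)
\]
of local systems on $G_N\times H_M$.
\end{prop}

\begin{proof}
Since $VG_N$ is a manifold, the $!$-pullback of $F$ to $VG_N\times Z_M$ is $\omega_{VG_N}\boxtimes p^!F$, where $p:Z_M\to X$. Restricting to $v=0$ and $z=x$ gives
\[
\cM(G_N\times H_M,VG_N\times Z_M)=(\omega_{VG_N}|_{G_N})\boxtimes\mu^M(F).
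\]
The sheaf $\omega_{VG_N}$ is locally constant. Its restriction to the zero section is therefore its pushforward to $G_N$, which is $J$ by Lemma \ref{lemma: Thom}(a). This defines $\kappa$.

Both sides are local systems, so we may test $\kappa$ at a point $(A,h)$. Consider the commutative square of inclusions
\[
\begin{CD}
(\pt,\ \{f_h\geq0\}\times A)@>>>(G_N\times H_M,\ VG_N\times Z_M)\\
@VVV @VVV\\
(\pt,\ \{f_h+\varphi_A\geq0\})@>>>(H_{M+N},\ Z_{M+N}).
\end{CD}
\]
The bottom arrow induces an isomorphism onto the value at $a(A,h)$, by Proposition \ref{prop: local system}. The top arrow induces one onto the value at $(A,h)$: it is the tensor product of the base change isomorphism for $J$ with the isomorphism of that proposition. The left arrow induces an isomorphism by Lemma \ref{lemma: quadratic}. Hence so does the right arrow.
\end{proof}

\subsection{The equivariant structure}

\begin{proof}[Proof of Theorem \ref{thm: B}]
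(a) Let $\Lambda$ be arbitrary and $F\in\Shv_{\Lambda,\xi}$. Take $N=1$ and $A=0$ in Proposition \ref{prop: kappa}. It says that the stabilization $(H_M,Z_M)\to(H_{M+1},Z_{M+1})$ identifies $\mu^M(F)$ with the restriction of $\mu^{M+1}(F)$. So these local systems define an object $\mu(F)$ of $\Loc(H)=\Loc(T)$. Its values are the microlocal stalks, by Proposition \ref{prop: local system}.

Next take $M=0$, and let $Z^-$ be the part of $Z_0$ over $H^-$. Put
\[
m(F)=\mu^0(F)|_{H^-}\in\Loc(H^-)\simeq\Sp .
\]
Proposition \ref{prop: kappa} gives isomorphisms $\theta_N:J\boxtimes m(F)\simeq o^!\mu^N(F)$ on $G_N\times H^-$. The square of inclusions
\[
\begin{CD}
(G_N\times H^-,\ VG_N\times Z^-)@>>>(G_{N+1}\times H^-,\ VG_{N+1}\times Z^-)\\
@VVV @VVV\\
(H_N,\ Z_N)@>>>(H_{N+1},\ Z_{N+1})
\end{CD}
\]
commutes, and it identifies $\theta_N$ with the restriction of $\theta_{N+1}$. We obtain an isomorphism $\theta:J\boxtimes m(F)\simeq o^!\mu(F)$, natural in $F$. By Lemma \ref{lemma: orbit}, $o$ is the identification of $G$ with the torsor $T$. So by Lemma \ref{lemma: torsor}, $\theta$ determines a lift
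\[
\mu:\Shv_{\Lambda,\xi}\longrightarrow\Loc(T)^J,
\]
which corresponds to $m$ under $\Loc(T)^J\simeq\Sp$.

(b) Choose $f=f_h$ with $h\in H^-$, so that $m\simeq\mu_f$. This functor is exact, and it vanishes on the sheaves with $(x,\xi)\notin\Sing(F)$. Hence $m$ and $\mu$ descend to $\msh_{\Lambda,\xi}$.

Now let $\Lambda=T^*_SX$. By (M3), $\msh_{\Lambda,\xi}$ is also the microlocal sheaf category of a small contractible conic neighborhood of $(x,\xi)$. The function $f|_S$ has a strict local maximum at $x$, so $S\cap\{f\geq0\}=\{x\}$ near $x$. Therefore $\mu_f(i_*c^!R)$ is the costalk of $c^!R$ at $x$, which is $R$. Thus $m$ is left inverse to the equivalence in (M3), and is itself an equivalence. By Lemma \ref{lemma: torsor}, so is $\mu:\msh_{\Lambda,\xi}\to\Loc(T)^J$.
\end{proof}

\begin{remark}\label{rem: B}
Since $e(h+\varphi_A)=e(h)\oplus A$, the action of $G$ on $T$ is given by the maps $a$. For subspaces $A$ and $A'$ in separate sets of new variables, the inclusions
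\[
\{f\geq0\}\times A'\times A\ \subset\ \{f+\varphi_{A'}\geq0\}\times A\ \subset\ \{f+\varphi_{A'}+\varphi_A\geq0\}
\]
give $\kappa_{A\oplus A'}\simeq\kappa_A\circ(\mathrm{id}\otimes\kappa_{A'})$. Taking $f$ in the component of the generator, we see that the structure map of $\mu(F)$ is $\kappa:\bS^A\otimes\mu_g\to\mu_{g+\varphi_A}$ along the whole orbit $g=f+\varphi_{A'}$, that is, on all of $T$ up to homotopy.
\end{remark}

\begin{remark}
The conormal hypothesis entered only in showing that the single functor $\mu_f:\msh_{\Lambda,\xi}\to\Sp$ is an equivalence. For a general smooth conic Lagrangian this is the usual consequence of the conormal case and of quantized contact transformations (\cite[\S7.5]{KS}, \cite[\S6]{NS}). With that further input, (b) holds in the generality of \cite[Remark 5.7]{Jin}.
\end{remark}

\begin{thebibliography}{Jin2}

\bibitem[CS]{CS} S. Courte and V. Shende, ``A topological classification of generating functions,'' arXiv:2606.00687.

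\bibitem[FK]{FK} J. F{\ae}rgeman and M. Kj{\ae}rsgaard, ``Local constancy of the Betti automorphic category over the moduli of curves,'' arXiv:2610.12384.

\bibitem[GR]{GR} D. Gaitsgory and N. Rozenblyum, ``A study in derived algebraic geometry, Vol.~I,'' Mathematical Surveys and Monographs 221, American Mathematical Society (2017).

\bibitem[GPS]{GPS} S. Ganatra, J. Pardon and V. Shende, ``Microlocal Morse theory of wrapped Fukaya categories,'' arXiv:1809.08807.

\bibitem[GM]{GM} M. Goresky and R. MacPherson, ``Stratified Morse theory,'' Springer-Verlag (1988).

\bibitem[Gui]{Gui} S. Guillermou, ``Quantization of conic Lagrangian submanifolds of cotangent bundles,'' arXiv:1212.5818.

\bibitem[Jin1]{Jin} X. Jin, ``A Hamiltonian $\coprod_nBO(n)$-action, stratified Morse theory and the $J$-homomorphism,'' Compositio Math. 160 (2024); arXiv:1902.06708.

\bibitem[Jin2]{Jin2} X. Jin, ``Microlocal sheaf categories and the $J$-homomorphism,'' arXiv:2004.14270.

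\bibitem[JT]{JT} X. Jin and D. Treumann, ``Brane structures in microlocal sheaf theory,'' J. Topol. 17 (2024), e12325.

\bibitem[KS]{KS} M. Kashiwara and P. Schapira, ``Sheaves on manifolds,'' Grundlehren der Mathematischen Wissenschaften 292, Springer-Verlag (1990).

\bibitem[Lu1]{HTT} J. Lurie, ``Higher topos theory,'' Annals of Mathematics Studies 170, Princeton University Press (2009).

\bibitem[Lu2]{HA} J. Lurie, ``Higher algebra'' (2017).

\bibitem[NS]{NS} D. Nadler and V. Shende, ``Sheaf quantization in Weinstein symplectic manifolds,'' arXiv:2007.10154.

\bibitem[RS]{RS} M. Robalo and P. Schapira, ``A lemma for microlocal sheaf theory in the $\infty$-categorical setting,'' Publ. Res. Inst. Math. Sci. 54 (2018); arXiv:1611.06789.

\bibitem[Vol]{Vol} M. Volpe, ``The six operations in topology,'' arXiv:2110.10212.

\end{thebibliography}

\end{document}
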